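\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\partial\bar{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Finite distance without degeneration]{Finite distance without degeneration on the moduli of non-K\"ahler Calabi--Yau $\partial\bar{\partial}$-threefolds}
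\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe infinitely many components of the moduli space of simply connected non-K\"ahler Calabi--Yau $\ddb$-threefolds, together with their period-map metrics. The Hodge structures are polarized, yet the global theory of the projective case fails. Each of these components has infinite volume. For infinitely many of them the metric completion is not locally compact, and it contains points that are not the limit of any one-parameter family. We also construct a family of polarized Calabi--Yau $\ddb$-threefolds over the punctured disc, with the puncture at finite distance, that has no proper extension after any base change. Thus the non-K\"ahler analogue of C.-L.~Wang's conjecture on the completion of Calabi--Yau moduli is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

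\subsection{Motivations}
Let $X$ be a compact complex threefold with a nowhere vanishing holomorphic $3$-form $\Omega$. We call $X$ Calabi--Yau (CY) whether or not it is K\"ahler. Clemens and Friedman obtained non-K\"ahler examples from projective ones by conifold transitions \cite{Fri86}, and Reid suggested that their moduli could connect all CY threefolds \cite{Rei87}. This raises the question of what such a moduli space looks like as a whole.

For projective CY manifolds much is known. After fixing an ample class, the moduli space is quasi-projective \cite{Vie95}, and its Weil--Petersson (WP) metric has finite volume \cite{LS06,Tod07}. The metric is incomplete in general \cite{CGH90}. Wang characterized one-parameter degenerations at finite distance by their limiting Hodge structures, and he conjectured that the completion is obtained by adding CY varieties with canonical singularities \cite{Wan97,Wan03}. Tosatti and Takayama proved that a projective degeneration at finite distance has such a central fiber after base change and birational modification \cite{Tos15,Tak15}. See \cite{Zha16,Lee18,Mon26} for work in several parameters.

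The local part of this theory extends to CY threefolds satisfying the $\ddb$-lemma. Their deformations are unobstructed and local Torelli holds \cite{Pop19}. If moreover the cup product polarizes $\HH^3$, then $-\log(i\int\Omega\wedge\bar\Omega)$ is the potential of a K\"ahler metric, the \emph{period-map metric}. In this paper we call such a threefold \emph{polarized}; no line bundle is involved. Small conifold smoothings are polarized $\ddb$-manifolds by Friedman and Li \cite{Fri19,Li24}. So are the examples of Hashimoto and Sano \cite{HS23}, by Lee, Chen and Sano \cite{Lee24,Che24,San24}. Lee also carried Wang's Hodge-theoretic criterion over to this setting, under hypotheses on the central fiber \cite{Lee24}.

These non-K\"ahler results concern the neighborhood of a given fiber. They leave three global questions open.
\begin{enumerate}
\item[(Q1)] Does a component of the moduli space of polarized CY $\ddb$-threefolds have finite volume?
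\item[(Q2)] Is its completion a complex space whose new points are limits of degenerations?
\item[(Q3)] Does a family over the punctured disc at finite distance acquire, after base change, a central fiber with canonical singularities, or at least some central fiber?
\end{enumerate}

\subsection{Statements of the main results}
We show that the answer to all three questions is no. For the first two we need components that can be described globally.

\begin{definition}
A \emph{twisted Weierstrass threefold} is a non-K\"ahler CY threefold with a non-isotrivial fibration onto $\PP^2$ all of whose fibers are integral curves. We denote by $\NN$ the set of isomorphism classes of these threefolds.
\end{definition}

The Jacobian of such a fibration is a smooth projective CY threefold $W$ in Weierstrass form. These Jacobians vary in a moduli space $\MM$ of dimension $272$.

\begin{theorem}[= Theorem \ref{thm:moduli} and Proposition \ref{prop:dense}]\label{thm:A}
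Every twisted Weierstrass threefold is a simply connected polarized $\ddb$-manifold with $h^{1,1}=1$ and $h^{2,1}=271$. The set $\NN$ is the orbifold of pairs $(W,\xi)$, where $W\in\MM$ and $\xi\in\HH^3(W;\Z)$ is a non-torsion class with $\int_W\xi\wedge\Omega=0$. The map $\NN\to\MM$ is an isometric immersion for the period-map and WP metrics. Each component of $\NN$ is open and dense in a component of the moduli space of all CY $\ddb$-threefolds, and the two have the same volume and the same completion.
\end{theorem}

\begin{theorem}[= Theorem \ref{thm:volume}]\label{thm:B}
Every component of $\NN$ has infinite volume.
\end{theorem}

The proof is by contradiction. A component of finite volume would map onto an algebraic hypersurface of $\MM$. The theorem of the fixed part and a computation in the Jacobian ring rule this out.

Let $C_\infty$ be the flat cone of infinite angle, that is, the completion of the universal cover of $(\C^*,|dw|^2)$.

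\begin{theorem}[= Theorem \ref{thm:cone}]\label{thm:C}
For infinitely many components $\NN_0$ of $\NN$, the completion $\overline{\NN}_0$ has a point $p$ near which it is bi-Lipschitz to a neighborhood of $(\mathrm{vertex},0)$ in $C_\infty\times\C^{270}$. In particular, $p$ has no compact neighborhood, and every ball around $p$ has infinite volume. No family of CY $\ddb$-threefolds over the punctured disc converges to $p$.
\end{theorem}

The Jacobians converge at $p$ to a threefold with one ordinary double point. A similar failure of local compactness occurs in the WP completion of Teichm\"uller space (cf.\ \cite{Mas76}), where it disappears on dividing by the mapping class group. In Theorem \ref{thm:C} it occurs in the space of isomorphism classes itself.

The last result answers (Q3).

\begin{theorem}[= Proposition \ref{prop:family} and Theorem \ref{thm:nofill}]\label{thm:D}
There is a family $\mathcal X^*\to\Delta^*$ of non-K\"ahler polarized CY $\ddb$-threefolds with $h^{0,1}=h^{0,2}=0$ such that
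\begin{enumerate}
\item the period-map metric extends smoothly across $0$, so $0$ is at finite distance;
\item no finite base change of the family, even after shrinking $\Delta$, extends to a proper morphism of complex spaces $\mathcal X\to\Delta$.
\end{enumerate}
\end{theorem}

In (2) there is no restriction on the singularities or the components of the central fiber. So the existence of a semistable model, which is the starting point of \cite{Lee24}, does not follow from finite distance.

\begin{remark}
The constructions use known tools. Analytic twists of elliptic fibrations go back to Kodaira and were developed in higher dimension by Nakayama \cite{Nak02}; see also \cite[\S2.2]{DP08}. Theorem \ref{thm:D} combines the suspension of a K3 automorphism \cite{Mag12} with Enriques involutions of the kind studied in \cite{HuS11}. Its fibers have infinite fundamental group. We do not decide (Q1) or (Q2) for Clemens manifolds, and we do not know whether every component of $\NN$ has a point as in Theorem \ref{thm:C}.
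\end{remark}

\section{Preliminaries}

\subsection*{Notation}
Sheaves are taken in the analytic topology. On the middle cohomology of a threefold we put $Q(\alpha,\beta)=\int\alpha\wedge\beta$ and $h(\alpha,\beta)=iQ(\alpha,\bar\beta)$. We write $B=\PP^2$ and $L=K_B^{-1}$.

\subsection{The $\ddb$-lemma and the period-map metric}
Consider CY threefolds $X$ such that
\begin{equation}\label{eq:E1}
\begin{gathered}
\HH^j(X;\OO_X)=\HH^0(X;\Omega^j_X)=0\quad(j=1,2),\\
\text{and the Fr\"olicher spectral sequence degenerates at }E_1.
\end{gathered}
\end{equation}
For these, the $\ddb$-lemma is equivalent to $\HH^3(X;\C)=\FF^2\oplus\overline{\FF^2}$ \cite[Corollary 1.6]{Fri19}. When it holds, $X$ is polarized if and only if $h$ is negative definite on $\HH^{2,1}(X)$.

For a family over a manifold $S$ with a holomorphic choice of volume forms $\Omega_s$, put
\[
\kappa(s)=h(\Omega_s,\Omega_s)>0,\qquad g(v,\bar v)=-\partial_v\partial_{\bar v}\log\kappa .
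\]
The form $g$ is the period-map metric, and for projective families it is the WP metric. Let $\theta_v$ be the component of $\nabla_v\Omega$ that is $h$-orthogonal to $\Omega$. Then
\begin{equation}\label{eq:metric}
g(v,\bar v)=-h(\theta_v,\theta_v)/\kappa .
\end{equation}
By Griffiths' formula, $\theta_v$ lies in $\FF^2$, and its image in $\FF^2/\FF^3\cong\HH^1(X;T_X)$ is the Kodaira--Spencer class of $v$. One usually deduces $g>0$ from the polarization. We shall argue in the other direction.

\begin{lemma}\label{lem:converse}
Suppose that the fibers satisfy \eqref{eq:E1}, that $\dim S=h^{2,1}$, and that $g$ is positive definite. Then every fiber is a polarized $\ddb$-manifold, and the family is universal at every point.
\end{lemma}

\begin{proof}
By \eqref{eq:metric}, the classes $\Omega$ and $\theta_v$ span a subspace of $\FF^2$ on which $h$ has signature $(1,h^{2,1})$. By dimension this subspace is $\FF^2$. Since $\overline{\FF^2}$ is $h$-orthogonal to $\FF^2$, the two meet in zero, and the $\ddb$-lemma follows. The space $\HH^{2,1}$ is the orthogonal complement of $\Omega$ in $\FF^2$, so $h$ is negative definite on it. The Kodaira--Spencer map is bijective and $\HH^0(T_X)=\HH^0(\Omega^2_X)=0$, which gives universality.
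\end{proof}

\subsection{Weierstrass models}
Let $A=\HH^0(B;\OO(12))\oplus\HH^0(B;\OO(18))$, a vector space of dimension $281$. For $u=(a,b)\in A$, let $\pi\colon W_u\to B$ be the Weierstrass model
\[
y^2=f,\qquad f=x^3+a(z)x+b(z),
\]
where $x$ and $y$ take values in $L^2$ and $L^3$. Its dualizing sheaf is generated by $\Omega_u=y^{-1}dx\wedge dz_1\wedge dz_2$, written in the chart $z_0=1$.

The group $G=\mathrm{GL}_3(\C)$ acts through the variables $z$, and it induces all isomorphisms between these fibrations that preserve the zero section. The scalars $\mu_6$ act trivially on $A$ and by $\pm1$ on the fibers of $\pi$. Put
\begin{align*}
D&=\{u: W_u\text{ is singular}\},\qquad A^\circ=A\setminus(D\cup\{a=0\}),\\
A'&=\{u:W_u\text{ is smooth or has a single singularity, an ordinary double point}\}.
\end{align*}

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item $D$ is an irreducible hypersurface, and its general point lies in $A'$.
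\item $G$ acts properly on $A'$. Outside a subset of codimension at least two, the stabilizer is $\mu_6$.
\item If $u\notin D$, then $W_u$ has a cuspidal fiber, and it is isotrivial if and only if $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A singularity at a given point $(z,x)$ imposes four independent affine-linear conditions on $u$. So the incidence variety is irreducible of dimension $280$. The Hessian is nondegenerate at its general point. A fiber has at most one singular point, and the conditions on two different fibers are independent. Hence a second singularity occurs only in codimension two.

(2) It suffices to show that $u\in A'$ is stable for $\mathrm{SL}_3$. Otherwise, by the Hilbert--Mumford criterion, there are coordinates and weights $r_0\ge r_1\ge r_2$, with $r_2<0$ and sum zero, for which each monomial $z_0^jz_1^kz_2^l$ of $a$ and $b$ has non-negative weight. As $r_0\le-2r_2$, this gives $2(j+k)\ge l$. Then $a$ and $b$ have multiplicities at least $4$ and $6$ at $(0:0:1)$, so $u\notin A'$.

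Stabilizers are therefore finite, and their elements are diagonalizable. A scalar outside $\mu_6$ fixes only points with $a=0$ or $b=0$. A diagonal element with different eigenvalues on $z_0$ and $z_1$ cannot fix both $z_0m$ and $z_1m$ for a monomial $m$. Its fixed space is thus a coordinate subspace of codimension at least $90$. There are finitely many coordinate subspaces and $\dim G=9$, which proves the claim.

(3) At a common zero of $a$ and $b$ the fiber is cuspidal, and smoothness forces $db\ne0$ there. Comparing orders of vanishing shows that $a^3/b^2$ is not a nonzero constant.
\end{proof}

Let $u\in A^\circ$. Contracting the zero section turns $W_u$ into a quasi-smooth hypersurface of degree $18$ in $\PP(1,1,1,6,9)$, without changing $\HH^3(W_u;\mathbb Q)$. Let $\Lambda=\C[z_0,z_1,z_2,x]$ with $\deg x=6$, let $J$ be the Jacobian ideal of $f$, and put $R=\Lambda/J$. This is an Artinian Gorenstein ring with socle in degree $54$. By \cite{Ste77,Tu86},
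\[
h^{1,0}=h^{2,0}=0,\qquad h^{1,1}=2,\qquad \HH^{3-q,q}(W_u)\cong R_{18q},\qquad \dim R_{18}=272 .
\]
Up to nonzero constants, the derivative of the period map in the direction $(a',b')$ is multiplication by $a'x+b'$. The map $T_uA\to R_{18}$ is surjective, so by dimension its kernel is the tangent space of the orbit. Hence $\MM=A^\circ/G$ is an orbifold of dimension $272$ on which the WP metric is positive definite.

\subsection{Twists}\label{ss:twists}
We recall the facts we need from \cite{Nak02} and \cite[\S2]{DP08}. Let $W=W_u$ be smooth, and let $\mathcal J$ be its sheaf of holomorphic sections over $B$. Local sections act on $W$ by translations, which preserve $\Omega_u$. Locally on $B$, each translation is the time-one flow of a vertical holomorphic vector field. Regluing by a class $\xi\in\HH^1(B;\mathcal J)$ gives a CY threefold $\pi\colon W^\xi\to B$. The class $\xi$ is the extension class of
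\begin{equation}\label{eq:pic}
0\to\mathcal J\to R^1\pi_*\OO^*_{W^\xi}\xrightarrow{\deg}\Z\to0 .
\end{equation}

Conversely, let $X\to B$ be a CY threefold whose fibers are integral curves. The map is flat and has local sections, so it is locally a Weierstrass model. The triviality of $K_X$ gives $R^1\pi_*\OO_X=K_B$. Hence $X=W_u^\xi$, where $W_u$ is its Jacobian and $u\notin D$.

The Leray spectral sequence of $W\to B$, which has a section, and the exponential sequence give
\begin{equation}\label{eq:sha}
\HH^1(B;\mathcal J)\cong\HH^2(W;\OO_W^*)\cong\{\xi\in\HH^3(W;\Z):\Pi_\xi(u)=0\},
\end{equation}
where $\Pi_\xi(u)=Q(\xi,\Omega_u)$. If $\xi$ is torsion, then \eqref{eq:pic} and $\HH^2(B;\OO_B^*)=0$ give a relatively ample line bundle, so $W^\xi$ is projective.

The same argument works over $B\times S$ for an embedded polydisc $S\subset A^\circ$, because the total space of the family has $\HH^2(\OO)=0$ and $\HH^3(\OO)=\OO(S)$. So if $\xi$ is a flat integral class with $\Pi_\xi|_S=0$, then the $W_u^\xi$ form a holomorphic family over $S$.

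\subsection{The Weil--Petersson metric near a conifold}
The following estimate is the familiar conifold asymptotics \cite{CGH90,Wan97}. We include the argument because we need a lower bound in all directions.

\begin{proposition}\label{prop:conifold}
There are a point $u_0\in D\cap A'$ with stabilizer $\mu_6$, and a polydisc $S\ni u_0$ of dimension $272$, with the following properties. It is transverse to the $G$-orbits, it injects into $A'/G$, and $S\setminus D\subset A^\circ$. If $\delta$ is the vanishing cycle, then $t=\Pi_\delta$ is part of a coordinate system $(t,s)$ with $S\cap D=\{t=0\}$, and
\begin{gather}
[\Omega]=\Phi+\frac{t\log t}{2\pi i}\,\delta,\qquad \Phi\text{ holomorphic on }S,\qquad h(\Phi,\Phi)>0,\label{eq:period}\\
g\asymp\log(1/|t|)\,|dt|^2+|ds|^2 .\label{eq:wp}
\end{gather}
\end{proposition}

\begin{proof}
Lemma \ref{lem:A} provides a slice $S$ at a general point of $D$. Near the node the family is $\sum x_j^2=e(u)$ with $de\ne0$, and $\Omega$ is a unit times the residue form. The classical local computation shows three things. The period $t$ is a unit times $e$. All periods are bounded in sectors. The function $\kappa$ extends continuously to $S\cap D$, where its value is $i\int_{W_u}\Omega_u\wedge\bar\Omega_u>0$.

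By the Picard--Lefschetz formula, $\Phi=[\Omega]-\epsilon(2\pi i)^{-1}(t\log t)\delta$ is single-valued for a sign $\epsilon$. It is bounded, hence holomorphic. Since $Q(\delta,\Phi)=t$, we get
\[
\kappa=\kappa_0+\frac{\epsilon}{2\pi}|t|^2\log|t|^2,\qquad \kappa_0=h(\Phi,\Phi).
\]
Therefore $g_{t\bar t}=\epsilon(\pi\kappa)^{-1}\log(1/|t|)+O(1)$, which forces $\epsilon=1$. The mixed terms of $g$ are bounded. The block in the variables $s$ tends to $g_0=-\partial\bar\partial\log\kappa_0|_{t=0}$. So \eqref{eq:wp} holds near any point of $S\cap D$ where $g_0>0$, and it remains to find such a point.

The family over $S\cap D$ has a simultaneous small resolution $\widehat W_u$. These are Moishezon CY threefolds, and $g_0$ is their period-map form. They are polarized, because their $\HH^3$ is that of the blow-up of the node, which is projective with $\HH^1=0$. Thus $g_0>0$ wherever the Kodaira--Spencer map is injective. If it were nowhere injective, the family would be trivial along some disc. A trivialization preserves $\pi^*\OO(1)$ because $\HH^1(\OO)=0$, so it preserves the fibration and its Jacobian. The disc would then lie in one $G$-orbit, contrary to the choice of $S$. We move $u_0$ to a point where $g_0>0$ and shrink $S$.
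\end{proof}

\section{The period-map metric on the moduli of twisted Weierstrass threefolds}

\subsection{The Hodge numbers}
Fix $u\in A^\circ$ and a non-torsion class $\xi$ as in \eqref{eq:sha}. Put $W=W_u$ and $X=W^\xi$. The map $\Omega^1_X\to\omega_{X/B}$ and integration along the fibers give an exact sequence
\begin{equation}\label{eq:trace}
0\to\mathcal K_X\to R^1\pi_*\Omega^1_X\xrightarrow{\tr}\OO_B\to0 .
\end{equation}
The trace is surjective because the Chern class of a local section has trace one. We define $\mathcal K_W$ in the same way.

\begin{lemma}\label{lem:K}
Translations act trivially on $\mathcal K_W$. Hence the local isomorphisms between $X$ and $W$ identify $\mathcal K_X$ with $\mathcal K_W$.
\end{lemma}

\begin{proof}
Let $U\subset B$ be a small ball and $v$ a vertical holomorphic vector field on $\pi^{-1}(U)$. Let $\eta\in\HH^1(\pi^{-1}(U);\Omega^1_W)$ have trace zero. It suffices to show that its Lie derivative $\partial\iota_v\eta+\iota_v\partial\eta$ vanishes in cohomology. Contraction with $v$ factors as
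\[
\Omega^1_W\to\omega_{W/B}\to\OO_W,\qquad
\Omega^2_W\to\pi^*\Omega^1_B\otimes\omega_{W/B}\to\Omega^1_W .
\]
This is clear where $\pi$ is a submersion, and the maps extend over the critical locus because it has codimension two. The images of $\eta$ and $\partial\eta$ in the first cohomology of the middle terms are $\tr\eta\in\OO(U)$ and $\pm d\tr\eta\in\Omega^1(U)$. Both are zero.
\end{proof}

\begin{proposition}\label{prop:hodge}
The threefold $X$ is simply connected and non-K\"ahler. It satisfies \eqref{eq:E1}, and it has $h^{1,1}=1$ and $h^{2,1}=271$.
\end{proposition}

\begin{proof}
From $R^1\pi_*\OO_X=K_B$ we get $h^{0,1}=h^{0,2}=0$.

We claim that $\pi_*\Omega^1_X=\Omega^1_B$. A holomorphic $1$-form on $\pi^{-1}(U)$ that is nonzero on a smooth fiber splits the cotangent sequences of all nearby fibers. This would make $\pi$ isotrivial. So every such form is a section of $\pi^*\Omega^1_B$ off the critical locus, and hence everywhere. The Leray spectral sequence now gives
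\[
h^{1,0}=0,\quad h^{1,1}=1+h^0(R^1\pi_*\Omega^1),\quad h^{1,2}=h^1(R^1\pi_*\Omega^1),\quad h^{1,3}=h^2(R^1\pi_*\Omega^1)
\]
for both $X$ and $W$. For $W$ the zero section splits \eqref{eq:trace}. Hence the sheaf $\mathcal K=\mathcal K_W=\mathcal K_X$ has
\[
\HH^0(\mathcal K)=\HH^2(\mathcal K)=0,\qquad \HH^1(\mathcal K)=\HH^{1,2}(W).
\]

The map $(2\pi i)^{-1}d\log$ sends \eqref{eq:pic} to \eqref{eq:trace}. So the connecting map of \eqref{eq:trace} takes $1$ to the image of $\xi$ under $\HH^1(\mathcal J)\to\HH^1(\mathcal K)$. Computed on $W$, this is the map $\HH^2(W;\OO^*)\to\HH^2(W;\Omega^1)$. It factors through $\HH^2(W;\Omega^1_{\mathrm{closed}})=\FF^1\HH^3(W;\C)$, and it sends $\xi$ to $\pm\xi^{1,2}$. This component is nonzero, since $\xi$ is a nonzero real class with $\xi^{0,3}=0$. Therefore
\[
h^{1,1}(X)=1,\qquad h^{1,2}(X)=271,\qquad h^{1,3}(X)=0,
\]
and Serre duality gives the other Hodge numbers.

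The line bundle $H=\pi^*\OO(1)$ is not torsion in $\operatorname{Pic}(X)=\HH^2(X;\Z)$. Thus $b_2=b_4=1$. In every degree other than $3$ the Hodge numbers now add up to the Betti number, and the Euler characteristic gives the same in degree $3$. This proves \eqref{eq:E1}. Since $c_1(H)$ spans $\HH^2(X;\mathbb R)$ and has cube zero, $X$ is not K\"ahler.

Finally, let $B^\circ$ be the complement of the discriminant curve. The group $\pi_1(\pi^{-1}(B^\circ))$ surjects onto $\pi_1(X)$. It is generated by loops in a fiber and by lifts of meridians. The meridians lift along local sections to loops that are contractible in $X$. The loops in a fiber are contractible in a neighborhood of a cuspidal fiber. So $\pi_1(X)=1$.
\end{proof}

\subsection{The moduli space}
Let $\widetilde\NN$ be the set of pairs $(u,\xi)$ with $u\in A^\circ$, with $\xi\in\HH^3(W_u;\Z)$ non-torsion, and with $\Pi_\xi(u)=0$. It is a closed analytic subset of the covering space of $A^\circ$ defined by the local system $\HH^3(W_u;\Z)$. At a point of $\widetilde\NN$ we have $\partial_v\Pi_\xi=Q(\xi^{1,2},\theta_v)$, which is nonzero for some $v$. So $\widetilde\NN$ is a smooth hypersurface. The group $G$ acts properly on it.

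\begin{theorem}\label{thm:moduli}
The map $(u,\xi)\mapsto W_u^\xi$ is a bijection $\widetilde\NN/G\to\NN$. Every member of $\NN$ is a polarized $\ddb$-manifold, and the slices of the $G$-action on $\widetilde\NN$ carry universal deformations. The immersion $\NN\to\MM$ is isometric.
\end{theorem}

\begin{proof}
By \S\ref{ss:twists} and Proposition \ref{prop:hodge}, the map is well defined and surjective. Since $\operatorname{Pic}(X)\cong\Z$, the fibration of $X$ is unique up to automorphisms of $B$. Thus $X$ determines its Jacobian and the extension \eqref{eq:pic}. This proves injectivity.

Take a small slice in $\widetilde\NN$. It is a polydisc of dimension $271$ and carries the family $W_u^\xi$. The pairs $(W_u^\xi,\Omega_u)$ and $(W_u,\Omega_u)$ are isomorphic locally over $B$. Their volume forms therefore push forward to the same measure on $B$, and
\[
\int_{W_u^\xi}\Omega_u\wedge\bar\Omega_u=\int_{W_u}\Omega_u\wedge\bar\Omega_u .
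\]
So the form $g$ of the twisted family is the restriction of the WP metric. In particular it is positive definite, and Lemma \ref{lem:converse} applies.
\end{proof}

The next proposition shows that the phenomena below do not come from leaving smooth threefolds out of $\NN$. Call a closed subset of a connected manifold \emph{thin} if its complement is obtained by removing, finitely many times, a proper closed analytic subset of what remains. Removing a thin set preserves connectedness. It also preserves volumes and distances for any smooth metric.

\begin{proposition}\label{prop:dense}
Let $\mathcal X\to S$ be a family of CY $\ddb$-threefolds over a polydisc, with one fiber in a component $\NN_0$ of $\NN$. Then all fibers are polarized, and the fibers outside a thin set belong to $\NN_0$.
\end{proposition}

\begin{proof}
The Hodge numbers and the signature of $h$ on $\HH^{2,1}$ are constant in the family. So all fibers are polarized, and $H$ extends to $\mathcal X$ because $h^{0,1}=h^{0,2}=0$. Consider the following conditions on $s$, in order:
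\begin{itemize}
\item $h^0(X_s;H)=3$;
\item $|H|$ has no base points;
\item the fibers of $X_s\to\PP^2$ are curves;
\item these curves are integral;
\item the fibration is not isotrivial.
\end{itemize}
By Theorem \ref{thm:moduli}, all five hold near the given fiber. Each fails on a closed analytic subset of the locus where the earlier ones hold. For the fourth, we use that the cycles which are not reduced and irreducible form an analytic subset of the cycle space \cite{BM19}.
\end{proof}

Let $X'$ be any threefold connected to $\NN_0$ through families of CY $\ddb$-threefolds. Its Kuranishi space is smooth \cite{Pop19}. By the proposition, applied along a chain of Kuranishi spaces, its fibers lie in $\NN_0$ outside a thin set. Hence adding all such $X'$ to $\NN_0$ changes neither the volume nor the completion. Each of these Kuranishi spaces maps continuously to $\overline\NN_0$, and so does the base of any family of such threefolds. This completes the proof of Theorem \ref{thm:A}.

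\section{The volume of the moduli space}

We first prove an algebraic lemma.

\begin{lemma}\label{lem:rank}
Let $u\in A^\circ$ and $0\ne\varphi\in R_{18}$. Then multiplication by $\varphi$ from $R_{18}$ to $R_{36}$ has rank at least two.
\end{lemma}

\begin{proof}
Identify $R_{54}$ with $\C$. By Gorenstein duality, the rank in question is that of the symmetric form $(\alpha,\beta)\mapsto\varphi\alpha\beta$ on $\Lambda_{18}$. This form is nonzero because $\Lambda_{18}\cdot\Lambda_{18}=\Lambda_{36}$. Suppose that it has rank one. Then $\varphi\alpha\beta=\ell(\alpha)\ell(\beta)$ for a nonzero functional $\ell$ that vanishes on $J_{18}$. In particular, $\ell$ satisfies all quadratic relations among elements of $\Lambda_{18}$.

The ring $\bigoplus_k\Lambda_{6k}$ is a polynomial ring in $x$ over a Veronese ring, so it is defined by quadrics. The same then holds for its Veronese subring $\bigoplus_k\Lambda_{18k}$. Hence $\ell$ is evaluation at a nonzero point $(z,x)\in\C^4$. But $J_{18}$ contains $z_j\partial_{z_k}f$, $z_j^6\partial_xf$ and $x\partial_xf$. If $z\ne0$, all partial derivatives of $f$ vanish at the point, contradicting the smoothness of $W_u$. If $z=0$, then $x\partial_xf=3x^3\ne0$, again a contradiction.
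\end{proof}

\begin{theorem}\label{thm:volume}
Every component $\NN_0$ of $\NN$ has infinite volume for the period-map metric.
\end{theorem}

\begin{proof}
Suppose that $\NN_0$ has finite volume. Let $\widetilde\NN_0\subset\widetilde\NN$ be its preimage, let $\nu\colon\widetilde\NN_0\to A^\circ$ be the projection, and let $V$ be the image of $\nu$.

\emph{Step 1: $\nu$ is finite.} Let $S$ be a small ball transverse to the orbit of a point of $A^\circ$. The set $\nu^{-1}(S)$ maps to $\NN_0$ isometrically and with bounded degree, so it has finite volume. Each of its components is mapped isomorphically onto a closed hypersurface of $S$, namely a component of some $\{\Pi_\xi=0\}$. By Lelong's inequality, the hypersurfaces that meet the concentric ball of half the radius have volume bounded below. So only finitely many components meet that ball. By $G$-equivariance, $\nu$ is proper with finite fibers. Hence $V$ is a closed analytic hypersurface of $A^\circ$.

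\emph{Step 2: $V$ is algebraic.} By the Remmert--Stein theorem, $V$ extends across $\{a=0\}\setminus D$, which has codimension $91$. Now let $S$ be the slice of Proposition \ref{prop:conifold}. By \eqref{eq:wp}, the WP metric dominates a Euclidean metric on $S\setminus D$. So $V\cap S$ has finite Euclidean volume, and its closure in $S$ is analytic by Bishop's theorem \cite{Bis64}. By $G$-invariance, $\overline V$ is analytic near $u_0\in A$.

We now use the theorem of Thullen and Remmert--Stein \cite{RS53}: a hypersurface in the complement of an irreducible hypersurface $D$ that extends across one point of $D$ extends across all of $D$. Thus $\overline V$ is analytic in $A$. It is invariant under the scalars, which act with weights $12$ and $18$. So it is defined by weighted homogeneous polynomials.

\emph{Step 3: the fixed part.} Over the smooth locus of $V$, the finite immersion $\nu$ is an unramified covering. Its source $V'$ is therefore a smooth quasi-projective variety. On $V'$ the class $\xi$ is a global flat section of $\HH^3(W_u;\mathbb Q)$. By the theorem of the fixed part \cite[\S4.1]{Del71}, its Hodge components are flat as well. So the nonzero element $\xi^{2,1}\in R_{18}$ is annihilated by the image of $T_uV$ in $R_{18}$. That image has codimension at most one, which contradicts Lemma \ref{lem:rank}.
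\end{proof}

\section{Finite distance points that are not degenerations}

\subsection{A choice of the twist}
We keep the notation of Proposition \ref{prop:conifold}.

\begin{lemma}\label{lem:xi}
After moving $u_0$ slightly in $S\cap D$, there is a primitive integral class $\xi$ with $Q(\xi,\delta)\ne0$ such that the restriction of $Q(\xi,\Phi)$ to $S\cap D$ vanishes at $u_0$ with nonzero differential.
\end{lemma}

\begin{proof}
Put $v=\partial/\partial s_1$. Letting $t\to0$ in $Q(\Omega,\nabla_v\Omega)=0$ gives $Q(\Phi,\partial_v\Phi)=0$ at $u_0$. Also $Q(\Phi,\bar\Phi)\ne0$, and $\partial_v\Phi\notin\C\Phi$ because $g_0(v,\bar v)>0$. So $\Phi$, $\bar\Phi$ and $\partial_v\Phi$ are linearly independent at $u_0$. Hence there is a real class $\xi_0$ with
\[
Q(\xi_0,\Phi(u_0))=0,\qquad Q(\xi_0,\partial_v\Phi(u_0))\ne0 .
\]
Choose a rational class $\xi$ close to $\xi_0$ with $Q(\xi,\delta)\ne0$. By the implicit function theorem, the simple zero persists on $S\cap D$. Now rescale $\xi$.
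\end{proof}

Put $k=Q(\xi,\delta)$ and $w=-Q(\xi,\Phi)/k$. Complete $t,w$ to coordinates $(t,w,s')$ centered at $u_0$, with $s'\in\C^{270}$. The estimate \eqref{eq:wp} still holds with $s=(w,s')$. Write $t=e^{2\pi i\tau}$ on the universal cover of $S\setminus D$. By \eqref{eq:period}, the equation $\Pi_\xi=0$ becomes
\begin{equation}\label{eq:spiral}
w=\tau e^{2\pi i\tau}.
\end{equation}
The same equation describes $\Pi_{m\xi}=0$ for every integer $m\ge1$.

\subsection{The completion}

\begin{theorem}\label{thm:cone}
For each $m\ge1$ there are a component $\NN_0$ of $\NN$, on which the twisting class has divisibility $m$, and a point $p\in\overline\NN_0$ such that
\begin{enumerate}
\item the germ $(\overline\NN_0,p)$ is bi-Lipschitz to the germ of $C_\infty\times\C^{270}$ at $(\mathrm{vertex},0)$;
\item every neighborhood of $p$ is non-compact and has infinite volume;
\item no family of CY $\ddb$-threefolds over $\Delta^*$ converges to $p$.
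\end{enumerate}
\end{theorem}

\begin{proof}
Choose $0<r<e^{-2\pi}$ so that the closure of the coordinate polydisc $S_r$ of radius $r$ lies in $S$. If $|t|<r$, then $\im\tau>1$, and \eqref{eq:spiral} gives $|t|<|w|$. So the solutions of \eqref{eq:spiral} over $S_r\setminus D$ form the manifold
\[
Z=\{\tau:\im\tau>1,\ |\tau e^{2\pi i\tau}|<r\}\times\Delta_r^{270}.
\]

Put $\zeta=\log w=2\pi i\tau+\log\tau$. On the half-plane $\im\tau>1$, the derivative of $\zeta/2\pi i$ has positive real part, so $\zeta$ is injective. On the boundary line we have $\re\zeta\ge-2\pi>\log r$. Moreover $\zeta\to\infty$ as $\tau\to\infty$. Hence $\zeta$ maps the first factor of $Z$ properly, and so biholomorphically, onto $\{\re\zeta<\log r\}$. In other words, $(w,s')$ exhibits $Z$ as the universal cover of $\Delta_r^*\times\Delta_r^{270}$.

Send a point of $Z$ to the pair formed by its image $u\in S$ and the flat transport of $m\xi$. This map $Z\to\NN$ is injective, for three reasons.
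\begin{itemize}
\item Different points of $S$ lie in different orbits.
\item Replacing $\tau$ by $\tau+n$ changes $\xi$ by $\pm nk\delta$, which is nonzero for $n\neq0$.
\item The stabilizer $\mu_6$ acts on classes by $\pm1$, and $Q(\xi,\delta)=k\ne0$ is constant on $Z$.
\end{itemize}
The image is a connected component of the part of $\NN$ lying over $S_r\setminus D$. Let $\NN_0$ be the component of $\NN$ that contains it. Divisibility, taken modulo torsion, is locally constant on $\NN$, so different $m$ give different components.

On $Z$ we have $dw=(\tau+(2\pi i)^{-1})\,dt$ and $\log(1/|t|)=2\pi\im\tau$. Hence
\[
\log(1/|t|)\,|dt|^2\le\frac{8\pi}{|\tau|}\,|dw|^2\le8\pi\,|dw|^2 .
\]
By Theorem \ref{thm:moduli} and \eqref{eq:wp}, the period-map metric on $Z$ satisfies
\[
g\asymp|dw|^2+|ds'|^2 .
\]
A path in $\NN_0$ can leave $Z$ only by approaching the boundary of $\Delta_r\times\Delta_r^{270}$. If it starts near $w=s'=0$, such a path has length bounded below. So for small $w$ and $s'$, distances in $\NN_0$ agree with distances in $Z$. Let $p$ be the limit of points of $Z$ with $w\to0$ and $s'\to0$. Then (1) holds.

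Every neighborhood of $p$ contains $\{|w|\le\rho,\ |s'|\le\rho\}\subset Z$ for some $\rho>0$. This set has infinitely many sheets, so it has infinite volume. Its points with $s'=0$ and $\zeta\in\log\rho+2\pi i\Z$ are at flat distance $2\rho$ from one another. This proves (2).

For (3), suppose that a Kuranishi space $K$ maps into a small neighborhood of $p$. Outside a thin set, $\tau$ is a holomorphic function on $K$ with values in a half-plane. By Riemann's extension theorem it extends holomorphically to $K$, so all of $K$ maps into $Z$. A family over $\Delta^*$ converging to $p$ therefore gives, after shrinking, a holomorphic function $\tau\colon\Delta^*\to\{\im\tau>1\}$. This function has a removable singularity at $0$. But convergence to $p$ means $w\to0$, hence $t\to0$ and $\im\tau\to\infty$. This is a contradiction.
\end{proof}

\section{A finite distance family with no central fiber}

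\subsection{The construction}
Let $\Sigma_t\to\PP^1$ be the Weierstrass surface with affine equation
\begin{equation}\label{eq:k3}
y^2=x^3+z^2x^2+b\,x+t^2z^2,\qquad b=z^8-1,
\end{equation}
where $x$ and $y$ take values in $\OO(4)$ and $\OO(6)$. The fibers over $z=0$ and $z=\infty$ are smooth. The discriminant of the cubic is
\[
b^2(z^4-4b)-4t^2z^8+18t^2z^4b-27t^4z^4 .
\]
For $t=0$ it has eight simple zeros and eight double zeros. Near a double zero, put $b=t\beta$ and divide by $t^2$. The result is $z^4(\beta^2-4z^4)+O(t)$. So each double zero splits into two simple zeros that depend holomorphically on $t$. Hence, for $t$ in a small punctured disc $\Delta^*$, the surface $\Sigma_t$ is a K3 surface with $24$ nodal fibers. Put $\omega=y^{-1}dx\wedge dz$.

Let $T$ be translation by the section $P=(0,tz)$, and let $j(z,x,y)=(-z,x,y)$. Since $j$ takes $P$ to $-P$, the maps $\sigma_\pm=T^{\pm1}j$ are involutions. They satisfy $\sigma_\pm^*\omega=-\omega$. They have no fixed points, because they act on the fibers over $0$ and $\infty$ by nonzero translations. Put $\phi=\sigma_+\sigma_-=T^2$ and $q=1/2$, and let $\lambda$ be the coordinate of $\C^*$. Define
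\begin{align*}
X_t&=(\Sigma_t\times\C^*)/\langle(\sigma_-,\lambda\mapsto1/\lambda),\ (\sigma_+,\lambda\mapsto q/\lambda)\rangle,\\
Y_t&=(\Sigma_t\times\C^*)/\langle(\phi,\lambda\mapsto q\lambda)\rangle .
\end{align*}
Both actions are free, proper and cocompact. The map $Y_t\to X_t$ is an unramified double cover, and $Y_t$ is a flat $\Sigma_t$-bundle over $E=\C^*/q^{\Z}$. The form $\omega\wedge d\lambda/\lambda$ descends to a holomorphic volume form on $X_t$. The threefolds $X_t$ form a family $\mathcal X^*\to\Delta^*$.

\subsection{The Hodge structure}

\begin{proposition}\label{prop:family}
Each $X_t$ is a non-K\"ahler polarized $\ddb$-manifold satisfying \eqref{eq:E1}. The period-map metric of $\mathcal X^*$ extends smoothly across $t=0$.
\end{proposition}

\begin{proof}
Let $C$ be the class of a fiber and $O$ that of the zero section. The classes $C,O,P$ span a subspace $N\subset\HH^2(\Sigma_t;\mathbb R)$ of signature $(1,2)$. A translation acts trivially on $C^\perp/C$. So for $\eta\in N^\perp$ we have $T^*\eta=\eta+cC$, and pairing with $O$ gives $c=\eta\cdot P=0$. Thus $\phi$ is the identity on $N^\perp$. On $N$ it is a nontrivial unipotent isometry, so it has a single Jordan block, with fixed line $\mathbb RC$. Every $\phi$-invariant class is therefore orthogonal to $C$. It follows that $Y_t$ and $X_t$ are not K\"ahler.

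Put $M=\HH^*(\Sigma_t;\C)$, and let $M^\phi$ and $M_\phi$ be the invariants and coinvariants. Both the de Rham and the Dolbeault cohomology of $Y_t$ are isomorphic to
\begin{equation}\label{eq:cohY}
(M^\phi\oplus M_\phi[-1])\otimes(\C\oplus\C[-1]).
\end{equation}
For de Rham cohomology, this holds because $Y_t$ is the product of a circle and a mapping torus. For Dolbeault cohomology, use the Leray spectral sequence and the splitting $\Omega^1_{Y_t}=\Omega^1_{Y_t/E}\oplus\OO\,d\lambda/\lambda$. The cohomology of a flat bundle on $E$ with monodromy $\phi^*$ is computed by the operators $q^n\phi^*-1$ on Laurent coefficients. Only $n=0$ contributes, since $\phi^*$ is unipotent. Hence the Fr\"olicher spectral sequence degenerates for $Y_t$, and so for $X_t$.

The covering involution acts on \eqref{eq:cohY} by $\sigma_-^*$, with a sign for each shift. This gives the vanishing in \eqref{eq:E1}. The involutions $\sigma_\pm$ preserve $N$ and fix $C$, so they act trivially on $N^\phi$ and $N_\phi$. Let $M_-$ be their common $(-1)$-eigenspace in $N^\perp\otimes\C$. Then $b_3(X_t)=2\dim M_-$.

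Every class $\eta\in M_-$ of pure type extends to a closed form $\tilde\eta$ of the same type on $Y_t$. This is clear for $\omega$ and $\bar\omega$. For a closed $(1,1)$-form, write $\phi^*\eta-\eta=\ddb\chi$ on $\Sigma_t$. By a partition of unity, there is a function $\psi$ on $\Sigma_t\times\C^*$ with $\psi-(\phi,q)^*\psi=\chi$. Take $\tilde\eta=\eta+\ddb\psi$. After averaging, $\tilde\eta$ is anti-invariant under the covering involution. We obtain a map
\[
M_-\otimes\HH^1(E;\C)\to\HH^3(X_t;\C),\qquad \eta\otimes\alpha\mapsto\tilde\eta\wedge\alpha .
\]
It preserves types, and by Fubini's theorem it preserves the intersection form up to the factor $1/2$. It is thus injective, and bijective by dimension. Hence $\HH^3(X_t;\C)=\FF^2\oplus\overline{\FF^2}$, and the $\ddb$-lemma holds. The intersection form is negative definite on the real $(1,1)$-classes in $N^\perp$, so $X_t$ is polarized.

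Finally, the total space of \eqref{eq:k3} over $\Delta$ is $(y-tz)(y+tz)=x(x^2+z^2x+b)$. Its singularities are eight ordinary double points, and a small resolution is a smooth family of K3 surfaces \cite{Ati58}. The function $\kappa(t)$ is a constant multiple of $\int_{\Sigma_t}\omega\wedge\bar\omega$. So it extends to a smooth positive function on $\Delta$.
\end{proof}

\subsection{The obstruction}
We will show that a coherent cohomology group jumps at infinitely many values of $t$ tending to $0$. The jumps come from an eigenvalue of $\phi$.

\begin{lemma}\label{lem:eigen}
There is a non-constant holomorphic function $\mu$ on $\Delta$ with $\mu(0)=0$ such that $\mu(t)$ is an eigenvalue of $\phi^*$ on $\HH^1(\Sigma_t;\Sym^2\Omega^1)$ for all small $t\ne0$.
\end{lemma}

\begin{proof}
Let $C_t$ be one of the two nodal fibers near $z=1$. Its equation is $y^2=(x-\rho)^2(x+e)$, where $\rho$ and $e$ are holomorphic in $t$, with $\rho(0)=0$ and $e(0)=1$. Since $\rho^2e=t^2z^2$, we have $\rho\ne0$ for $t\ne0$. The function
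\[
\gamma=\frac{y-\sqrt{e+\rho}\,(x-\rho)}{y+\sqrt{e+\rho}\,(x-\rho)}
\]
is a group isomorphism from the smooth locus of $C_t$ to $\C^*$. At $P$ we have $y/(x-\rho)=\pm\sqrt e$. So $\phi$ multiplies $\gamma$ by $\mu^{\pm1}$, where
\[
\mu=\left(\frac{\sqrt e-\sqrt{e+\rho}}{\sqrt e+\sqrt{e+\rho}}\right)^2 .
\]
This function vanishes at $t=0$ and nowhere else nearby.

Put $\mathcal T=\Sym^2T_{\Sigma_t}$. Since $\phi^*\omega=\omega$, it is equivariantly isomorphic to $\Sym^2\Omega^1$. The tensors $\gamma^{\pm1}(\gamma\partial_\gamma)^2$ are holomorphic on the normalization of $C_t$ and vanish at both preimages of the node. So they are sections of $\mathcal T|_{C_t}$, with eigenvalues $\mu$ and $\mu^{-1}$.

The bundle $\OO(C_t)$ is pulled back from $\PP^1$, so there is an equivariant exact sequence
\[
\HH^0(\Sigma_t;\mathcal T(C_t))\to\HH^0(C_t;\mathcal T|_{C_t})\to\HH^1(\Sigma_t;\mathcal T).
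\]
On a smooth fiber, $\mathcal T$ has an invariant filtration whose three graded pieces are equivariantly trivial. Hence $(\phi^*-1)^3$ kills the first group. An eigenvector in the middle group with eigenvalue $\mu\ne1$ therefore has nonzero image in the last group.
\end{proof}

\begin{theorem}\label{thm:nofill}
No finite base change of $\mathcal X^*\to\Delta^*$, restricted to any smaller punctured disc, extends to a proper morphism of complex spaces over the disc.
\end{theorem}

\begin{proof}
Suppose that $\mathcal X\to\Delta$ is such an extension. Replacing $\mathcal X$ by the normalization of the closure of $\mathcal X^*$, we may assume that it is normal and irreducible. By the Grauert--Remmert theorem \cite{GR58}, the double cover formed by the $Y_t$ extends to a finite cover $\mathcal Y\to\mathcal X$. By Grauert's theorem, all higher direct images of $\Sym^2\Omega^1_{\mathcal Y/\Delta}$ are coherent on $\Delta$. So they are locally free on a smaller punctured disc. By base change,
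\[
d(t)=h^1(Y_t;\Sym^2\Omega^1_{Y_t})
\]
is constant for small $t\ne0$. We show that it is not.

We have $\Sym^2\Omega^1_{Y_t}=\Sym^2\Omega^1_{Y_t/E}\oplus\Omega^1_{Y_t}$, and $h^{1,1}(Y_t)$ is constant by \eqref{eq:cohY}. A K3 surface has no nonzero symmetric differentials of positive degree \cite{Kob80}. By Serre duality, $\HH^2(\Sigma_t;\Sym^2\Omega^1)$ vanishes too. So the spaces $\mathcal V_t=\HH^1(\Sigma_t;\Sym^2\Omega^1)$ form a vector bundle on $\Delta^*$, on which $\phi^*$ acts holomorphically. The Leray spectral sequence and Laurent expansion in $\lambda$ give
\[
d(t)=h^{1,1}(Y_t)+\sum_{n\in\Z}d_n(t),\qquad d_n(t)=\dim\ker(\phi^*-q^n\colon\mathcal V_t\to\mathcal V_t).
\]

Each $d_n$ takes its minimum value $m_n$ outside a discrete subset of $\Delta^*$. So $\sum d_n(t)=\sum m_n$ outside a countable set. This sum is at most the rank of $\mathcal V$, so $m_n=0$ for all large $n$. By Lemma \ref{lem:eigen} and the open mapping theorem, there are points $t_n\to0$ with $\mu(t_n)=q^n$ for all large $n$. At these points $d_n(t_n)\ge1>m_n$. Hence $d(t_n)$ exceeds the general value of $d$, a contradiction.
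\end{proof}

\begin{thebibliography}{CGH90}

\bibitem[Ati58]{Ati58} M.~F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958).

\bibitem[BM19]{BM19} D.~Barlet and J.~Magn\'usson, \emph{Complex analytic cycles I}, Grundlehren Math. Wiss. \textbf{356}, Springer, 2019.

\bibitem[Bis64]{Bis64} E.~Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. \textbf{11} (1964).

\bibitem[CGH90]{CGH90} P.~Candelas, P.~Green, and T.~H\"ubsch, \emph{Rolling among Calabi--Yau vacua}, Nuclear Phys. B \textbf{330} (1990).

\bibitem[Che24]{Che24} K.-W. Chen, \emph{On the Hodge structures of global smoothings of normal crossing varieties}, arXiv:2404.19229.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge. II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[DP08]{DP08} R.~Donagi and T.~Pantev, \emph{Torus fibrations, gerbes, and duality}, Mem. Amer. Math. Soc. \textbf{193} (2008).

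\bibitem[Fri86]{Fri86} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986).

\bibitem[Fri19]{Fri19} R.~Friedman, \emph{The $\ddb$-lemma for general Clemens manifolds}, Pure Appl. Math. Q. \textbf{15} (2019).

\bibitem[GR58]{GR58} H.~Grauert and R.~Remmert, \emph{Komplexe R\"aume}, Math. Ann. \textbf{136} (1958).

\bibitem[HS23]{HS23} K.~Hashimoto and T.~Sano, \emph{Examples of non-K\"ahler Calabi--Yau 3-folds with arbitrarily large $b_2$}, Geom. Topol. \textbf{27} (2023).

\bibitem[HuS11]{HuS11} K.~Hulek and M.~Sch\"utt, \emph{Enriques surfaces and Jacobian elliptic K3 surfaces}, Math. Z. \textbf{268} (2011).

\bibitem[Kob80]{Kob80} S.~Kobayashi, \emph{The first Chern class and holomorphic symmetric tensor fields}, J. Math. Soc. Japan \textbf{32} (1980).

\bibitem[Lee18]{Lee18} T.-J. Lee, \emph{A Hodge theoretic criterion for finite Weil--Petersson degenerations over a higher dimensional base}, Math. Res. Lett. \textbf{25} (2018).

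\bibitem[Lee24]{Lee24} T.-J. Lee, \emph{Finite distance problem on the moduli of non-K\"ahler Calabi--Yau $\ddb$-threefolds}, arXiv:2404.19125.

\bibitem[Li24]{Li24} C.~Li, \emph{Polarized Hodge structures for Clemens manifolds}, Math. Ann. (2024); arXiv:2202.10353.

\bibitem[LS06]{LS06} Z.~Lu and X.~Sun, \emph{On the Weil--Petersson volume and the first Chern class of the moduli space of Calabi--Yau manifolds}, Comm. Math. Phys. \textbf{261} (2006).

\bibitem[Mag12]{Mag12} G.~Magn\'usson, \emph{Automorphisms and examples of compact non-K\"ahler manifolds}, preprint, 2012.

\bibitem[Mas76]{Mas76} H.~Masur, \emph{The extension of the Weil--Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. \textbf{43} (1976).

\bibitem[Mon26]{Mon26} J.~Monnee, \emph{No shortcuts to infinity: Weil--Petersson distance in Calabi--Yau complex structure moduli space}, arXiv:2610.00470.

\bibitem[Nak02]{Nak02} N.~Nakayama, \emph{Global structure of an elliptic fibration}, Publ. Res. Inst. Math. Sci. \textbf{38} (2002).

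\bibitem[Pop19]{Pop19} D.~Popovici, \emph{Holomorphic deformations of balanced Calabi--Yau $\ddb$-manifolds}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem[Rei87]{Rei87} M.~Reid, \emph{The moduli space of 3-folds with $K=0$ may nevertheless be irreducible}, Math. Ann. \textbf{278} (1987).

\bibitem[RS53]{RS53} R.~Remmert and K.~Stein, \emph{\"Uber die wesentlichen Singularit\"aten analytischer Mengen}, Math. Ann. \textbf{126} (1953).

\bibitem[San24]{San24} T.~Sano, \emph{On Hodge structures of compact complex manifolds with semistable degenerations}, arXiv:2405.01291.

\bibitem[Ste77]{Ste77} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. \textbf{34} (1977).

\bibitem[Tak15]{Tak15} S.~Takayama, \emph{On moderate degenerations of polarized Ricci-flat K\"ahler manifolds}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015).

\bibitem[Tod07]{Tod07} A.~Todorov, \emph{Weil--Petersson volumes of the moduli spaces of CY manifolds}, Comm. Anal. Geom. \textbf{15} (2007).

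\bibitem[Tos15]{Tos15} V.~Tosatti, \emph{Families of Calabi--Yau manifolds and canonical singularities}, Int. Math. Res. Not. (2015).

\bibitem[Tu86]{Tu86} L.~Tu, \emph{Macaulay's theorem and local Torelli for weighted hypersurfaces}, Compositio Math. \textbf{60} (1986).

\bibitem[Vie95]{Vie95} E.~Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\bibitem[Wan97]{Wan97} C.-L. Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. \textbf{4} (1997).

\bibitem[Wan03]{Wan03} C.-L. Wang, \emph{Quasi-Hodge metrics and canonical singularities}, Math. Res. Lett. \textbf{10} (2003).

\bibitem[Zha16]{Zha16} Y.~Zhang, \emph{Completion of the moduli space for polarized Calabi--Yau manifolds}, J. Differential Geom. \textbf{103} (2016).

\end{thebibliography}
\end{document}
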